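\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp bound and existence criterion for the photon mass gap of GNLED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the photon mass gap $m$ of Generalised Non-Linear Electrodynamics (GNLED), keeping every term of the quadratic action and letting the static background vary in all three directions. So far the gap was known only for truncated actions with a constant vector $\vec V=\nabla\ln\alpha$, where $\alpha^2=\partial\mathcal L/\partial\mathcal F$. For any causal Lagrangian, and any static background with positive photon energy and bounded relative gradients of the couplings, we prove that $m\le V_*\le\sup|\vec V|$, where $V_*$ is the large-scale exponential growth rate of $\alpha$. We also derive a lower bound, and show that the two bounds coincide on an explicit Born--Infeld background. For layered backgrounds with a non-degenerate transverse energy, a gap exists if and only if the complex coupling traces a quasi-geodesic of the hyperbolic plane. Finally, we show that either the dual term or the second derivatives of the Lagrangian can close the gap completely, even when $\vec V$ is constant and non-zero.}

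\maketitle

\section{Introduction}

In Maxwell's theory, light of arbitrarily low frequency propagates in empty space. The classic extensions of the theory treat this property differently. The de Broglie--Proca model gives it up, at the price of a third polarisation. The non-linear models of Born and Infeld \cite{BI} and of Heisenberg and Euler \cite{HE} keep two polarisations, and their photons stay gapless on a uniform background.

A non-uniform background offers another possibility. Within Generalised Non-Linear Electrodynamics (GNLED), Dib, Helay\"el-Neto and Spallicci \cite{DHS} found a mass-like term built from $V_\mu=\partial_\mu\ln\alpha$, where $\alpha^2=\partial\mathcal L/\partial\mathcal F$. Dib, Helay\"el-Neto, Prokopec, Spallicci and Temmam \cite{DHPST} then showed that a constant, purely spatial $V_\mu$ gives two polarisations with the gap $m=|\vec V|$. They dropped the dual term and the second derivatives of $\mathcal L$, and argued that these could shift the gap without removing it. Dib, Deniz and Prokopec \cite{DDP} have since restored the dual term through a second constant vector $W_\mu$, and again found massive poles. The second derivatives are dropped there too.

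A gap concerns the longest wavelengths, so it can be sensitive both to the omitted terms and to slow changes of $\vec V$. We therefore treat the complete quadratic action on a general static background. Under the conditions of section~\ref{s:action}, we obtain four results.
\begin{itemize}
\item The gap never exceeds the large-scale growth rate of $\alpha$, and so never exceeds $\sup|\vec V|$. This is our main result, eq.~\eqref{main}.
\item There is a lower bound, eq.~\eqref{lower}. It controls the error of the truncation in \cite{DHPST}, and shows that \eqref{main} is attained in Born--Infeld theory.
\item Each of the two contributions omitted in \cite{DHPST} can remove the gap, eqs.~\eqref{BIzero} and \eqref{three}.
\item For layered backgrounds there is a necessary and sufficient condition for a gap, eq.~\eqref{criterion}.
\end{itemize}

Several ingredients come from elsewhere. The view that conserved fluxes protect the masslessness of the photon is that of \cite{KR,GKSW,HI}, and \eqref{main} can be read as a quantitative Goldstone theorem without translation invariance. Its scalar analogue is Brooks' bound on the spectrum by volume growth \cite{Brooks}. Our variational formula is a version of Arnold's energy--helicity inequality \cite{AK}. We use finite propagation speed as in \cite{CGT}, to obtain a cluster estimate of the type in \cite{Fred}. The spectrum of one-forms is related to linking numbers in \cite{Boulanger}, and to exponential decay of homology classes in \cite{AAGLZ}. Gaps of the vacuum Maxwell operator in horn-shaped domains are studied in \cite{FM}. For ordinary differential systems, the relation between gaps and exponential dichotomy is classical \cite{Johnson}; see also \cite{RW}. To our knowledge, the sharp three-dimensional bound is new.

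We work in Minkowski spacetime with $\hbar=c=\mu_0=1$. A bar denotes complex conjugation, and inequalities between matrices are meant in the sense of quadratic forms.

\section{Generalised Non-Linear Electrodynamics}

\subsection{Construction of the action}\label{s:action}

Let $\mathcal L$ be a twice continuously differentiable function of $\mathcal F=\frac12(\vec E^2-\vec B^2)$ and $\mathcal G=\vec E\cdot\vec B$. The background $(\vec E,\vec B)$ is static and continuous on $\mathbb R^3$, with $\nabla\times\vec E=0$ and $\nabla\cdot\vec B=0$. It is held by prescribed sources, whose coupling cancels the term linear in the photon. As in \cite{DHPST}, we evaluate on the background
\begin{equation}
C_1=\alpha^2=\mathcal L_{\mathcal F},\quad C_2=\mathcal L_{\mathcal G},\quad D_1=\mathcal L_{\mathcal{FF}},\quad D_2=\mathcal L_{\mathcal{FG}},\quad D_3=\mathcal L_{\mathcal{GG}} .
\end{equation}
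The photon fields are $\vec e=-\partial_t\vec a-\nabla a_0$ and $\vec b=\nabla\times\vec a$. The first-order variations of the invariants are $s=\vec E\cdot\vec e-\vec B\cdot\vec b$ and $p=\vec B\cdot\vec e+\vec E\cdot\vec b$. The complete quadratic Lagrangian is then
\begin{equation}\label{L2}
\mathcal L_2=\tfrac12C_1(\vec e^{\,2}-\vec b^{\,2})+C_2\,\vec e\cdot\vec b+\tfrac12\left(D_1s^2+2D_2sp+D_3p^2\right).
\end{equation}
We call the last bracket the $D$-terms. We may also write $\mathcal L_2=\frac12\vec e\cdot\varepsilon\vec e+\vec e\cdot\xi\vec b-\frac12\vec b\cdot\nu\vec b$, where $\xi$ collects the mixed terms and
\begin{align}
\varepsilon&=C_1+D_1\vec E\vec E^T+D_2(\vec E\vec B^T+\vec B\vec E^T)+D_3\vec B\vec B^T,\\
\nu&=C_1-D_1\vec B\vec B^T+D_2(\vec E\vec B^T+\vec B\vec E^T)-D_3\vec E\vec E^T .
\end{align}

Throughout the paper the background is assumed \emph{admissible}, meaning that at each point
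\begin{equation}\label{adm}
C_1>0,\qquad \begin{pmatrix}D_1&D_2\\D_2&D_3\end{pmatrix}\ge0,\qquad \nu>0 .
\end{equation}
The first two conditions hold in every causal theory with a weak-field limit \cite{SPL,RT}. When $\vec E\times\vec B=0$, the third becomes $C_1>D_1\vec B^2+D_3\vec E^2-2D_2\mathcal G$, which is the remaining causality condition of those references. Otherwise it is an extra assumption, namely that the photon energy is positive.

We call the background \emph{regular} if $C_1$ and $C_2$ are locally Lipschitz and the vectors
\begin{equation}
\vec V=\nabla\ln\alpha,\qquad \vec W=\nabla C_2/C_1
\end{equation}
are bounded. We then set $\Lambda=\sup(4\vec V^2+\vec W^2)^{1/2}$. Regularity is assumed only where stated, and $\Lambda$ need not be small.

\subsection{Hamiltonian picture}

The momentum conjugate to $a_0$ vanishes. The one conjugate to $\vec a$ is $-\vec d$, where $\vec d=\varepsilon\vec e+\xi\vec b$. Since $\varepsilon\ge C_1>0$, the Legendre transform is a maximum:
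\begin{equation}\label{Leg}
\mathcal H=\max_{\vec e}\,(\vec d\cdot\vec e-\mathcal L_2)=\tfrac12\vec e\cdot\varepsilon\vec e+\tfrac12\vec b\cdot\nu\vec b\equiv\tfrac12\,u\cdot Mu,\qquad u=(\vec d,\vec b).
\end{equation}
Here $M(x)$ is a continuous, real, positive definite $6\times6$ matrix. We have $Mu=(\vec e,\vec h)$, with $\vec h=-\partial\mathcal L_2/\partial\vec b$.

Preserving the primary constraint gives $\nabla\cdot\vec d=0$. This commutes with the primary constraint, and also with $\mathcal H$, which depends on $\vec a$ only through $\vec b$. The count of \cite{DHPST} therefore carries over: there are two first-class constraints and two degrees of freedom.

By \eqref{adm} the $D$-terms are non-negative, so dropping them can only increase the maximum in \eqref{Leg}. With the complex coupling $\tau=C_2+iC_1$, this gives
\begin{equation}\label{comp}
M\le M_\tau,\qquad \bar u\cdot M_\tau u=\frac{|\vec d-C_2\vec b|^2}{C_1}+C_1|\vec b|^2 .
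\end{equation}
The upper bound will use nothing else about the $D$-terms.

\subsection{Complex coupling and field redefinition}

The matrix $M_\tau$ acts on the doublet $(\vec d,\vec b)$ through the usual duality matrix \cite{GZ}
\begin{equation}
\mathcal M(\tau)=\frac1{C_1}\begin{pmatrix}1&-C_2\\-C_2&C_1^2+C_2^2\end{pmatrix},\qquad\det\mathcal M=1 .
\end{equation}
Let $\varrho(x,y)$ be the distance between $\tau(x)$ and $\tau(y)$ in the hyperbolic metric $|d\tau|/C_1$:
\begin{equation}\label{dist}
2\sinh\frac{\varrho(x,y)}2=\frac{|\tau(x)-\tau(y)|}{\alpha(x)\alpha(y)} .
\end{equation}
It obeys $\varrho\ge2|\ln(\alpha(x)/\alpha(y))|$. On a regular background it also obeys $\varrho\le\Lambda|x-y|$.

Direct multiplication gives ${\rm tr}\,[\mathcal M(x)^{-1}\mathcal M(y)]=2\cosh\varrho$, so this product has eigenvalues $e^{\pm\varrho}$. For non-zero $q\in\mathbb R^2$, define $N_q(x)=(q\cdot\mathcal M(x)q)^{1/2}$. Then
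\begin{equation}\label{norms}
e^{-\varrho(x,y)/2}\le\frac{N_q(y)}{N_q(x)}\le e^{\varrho(x,y)/2},
\end{equation}
and each extreme is reached by some $q$. If $q$ and $q'$ are orthogonal for $\mathcal M(x)$, the unit determinant gives $|\det(q,q')|=N_q(x)N_{q'}(x)$.

A constant redefinition $u\to gu$, with $g\in SL(2,\mathbb R)$, moves $\tau$ by an orientation-preserving hyperbolic isometry. Every such isometry arises in this way. These redefinitions preserve the equations of motion below, and hence the spectrum. In particular, a constant can always be subtracted from $C_2$.

\subsection{Equations of motion and effective mass scale}

We now allow complex fields. The equations of motion are
\begin{equation}
i\partial_tu=Au,\qquad A=KM,\qquad K(\vec e,\vec h)=i\,(\nabla\times\vec h,\,-\nabla\times\vec e).
\end{equation}
We work in the Hilbert space with product $\langle u',u\rangle=\int\bar u'\cdot Mu\,d^3x$. The domain of $A$ consists of those $u$ for which the distribution $KMu$ lies in this space.

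Let $w=Mu=(\vec e,\vec h)$. From \eqref{comp},
\begin{equation}\label{Poynting}
\bar u\cdot Mu=\bar w\cdot M^{-1}w\ \ge\ \bar w\cdot M_\tau^{-1}w=C_1|\vec e|^2+\frac{|\vec h+C_2\vec e|^2}{C_1}\ \ge\ 2\,|{\rm Re}(\bar{\vec e}\times\vec h)| .
\end{equation}
The last step uses that $\bar{\vec e}\times\vec e$ is imaginary. For a real Lipschitz function $\chi$, the commutator $i[A,\chi]$ is multiplication by a matrix that is Hermitian with respect to $M$. Its quadratic form is $2\nabla\chi\cdot{\rm Re}(\bar{\vec e}\times\vec h)$, so
\begin{equation}\label{comm}
\left|\bar u\cdot M\,i[A,\chi]u\right|\le|\nabla\chi|\;\bar u\cdot Mu .
\end{equation}

The operator $A$ is the adjoint of its symmetric restriction to $M^{-1}C_c^\infty$. By \eqref{comm}, the cut-off fields $\chi(x/n)u$, with $\chi\in C_c^\infty$ equal to one near the origin, converge to $u$ in the graph norm. A compactly supported $u$ is in turn approximated by mollifying $Mu$, since $K$ has constant coefficients. Thus $M^{-1}C_c^\infty$ is a core, and $A$ is self-adjoint.

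The kernel of $A$ consists of static fields. Its orthogonal complement is the photon space $\mathcal P$. It is the closure of $\mathcal D=KC_c^\infty$, which is the set of smooth, compactly supported, divergence-free pairs $(\vec d,\vec b)$. We define the effective mass as the lowest photon frequency,
\begin{equation}
m=\inf\{|\omega|:\ \omega\in{\rm spec}\,A|_{\mathcal P}\}.
\end{equation}
This definition is gauge invariant. In the setting of \cite{DHPST} it is the rest frequency.

Every $u\in\mathcal D$ has the form $(\nabla\times\vec c,\nabla\times\vec a)=Kw$, with $w=i(\vec a,-\vec c)\in C_c^\infty$. The inverse of $A|_{\mathcal P}$, which is the static propagator, sends $u$ to the projection of $M^{-1}w$ on $\mathcal P$. Hence, for $u,u'\in\mathcal D$,
\begin{equation}\label{Omega}
\Omega(u',u)\equiv\langle u',A^{-1}u\rangle=\int\bar u'\cdot w=i\int\left(\bar{\vec d'}\cdot\vec a-\bar{\vec b'}\cdot\vec c\right).
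\end{equation}
The background has dropped out of this expression. On the diagonal, $\Omega(u,u)=2\,{\rm Im}\int\bar{\vec a}\cdot\vec d$.

By the spectral theorem, $\|A^{-1}\|=1/m$, which is infinite if $m=0$. Suppose that $|\Omega(u,u)|\le\gamma\|u\|^2$ on $\mathcal D$. Polarisation then gives $\|A^{-1}u\|\le\gamma\|u\|$ on $\mathcal D$. This extends to $\mathcal P$, because $A^{-1}$ is closed. We arrive at the exact formula
\begin{equation}\label{var}
m=\inf_{u\in\mathcal D,\ \Omega(u,u)\neq0}\ \frac{\int\bar u\cdot Mu}{\left|2\,{\rm Im}\int\bar{\vec a}\cdot\vec d\,\right|} .
\end{equation}
Together with \eqref{comp}, it shows that \emph{the $D$-terms can never raise the gap}.

\section{Static propagator and upper bound on the mass}

A gap forces the propagator to decay with distance. Between two linked flux tubes, however, \eqref{Omega} is a linking number and does not decay. The two facts are compatible only if the product of the tube energies grows exponentially. We now make this quantitative.

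\subsection{Decay of the propagator}

Let $u,u'\in\mathcal D$ have supports at distance at least $\ell>0$. Put $u(t)=e^{-itA}u$ and $\chi(x)=\min\{{\rm dist}(x,{\rm supp}\,u),\ell\}$. For $\lambda>0$, eq.~\eqref{comm} gives
\begin{equation}
\left|\frac d{dt}\|e^{\lambda\chi}u(t)\|^2\right|=\left|\langle u(t),i[A,e^{2\lambda\chi}]u(t)\rangle\right|\le2\lambda\,\|e^{\lambda\chi}u(t)\|^2 .
\end{equation}
Therefore $|\langle u',u(t)\rangle|\le e^{-\lambda(\ell-|t|)}\|u'\|\|u\|$. Sending $\lambda\to\infty$ yields
\begin{equation}\label{speed}
\langle u',e^{-itA}u\rangle=0\qquad\text{for }|t|<\ell .
\end{equation}

Assume $m>0$. We use the Chebyshev-type function familiar from optimal impedance tapers \cite{Klop},
\begin{equation}
\Phi(\omega)=\frac{\cos\left(\ell\sqrt{\omega^2-m^2}\right)}{\cosh m\ell},\qquad g(\omega)=\frac{1-\Phi(\omega)}\omega .
\end{equation}
Since $\Phi(0)=1$, the function $g$ is entire. It has exponential type $\ell$ and is square integrable on the real axis. By the Paley--Wiener theorem, $g(\omega)=\int_{-\ell}^{\ell}\hat g(t)e^{-it\omega}dt$ with $\hat g\in L^2$. Thus \eqref{speed} gives $\langle u',g(A)u\rangle=0$, and so
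\begin{equation}
\Omega(u',u)=\langle u',A^{-1}\Phi(A)u\rangle .
\end{equation}
For real $|\omega|\ge m$ we have $|\Phi(\omega)/\omega|\le1/(m\cosh m\ell)$. We conclude that
\begin{equation}\label{cluster}
m\cosh(m\ell)\,|\Omega(u',u)|\le\|u'\|\,\|u\| ,
\end{equation}
which also holds trivially for $m=0$.

\subsection{Linked flux tubes}

Take two points $x,x'$ at distance $R$. Draw a circle of radius $R$ around each, in two perpendicular planes that contain both points. In suitable coordinates the circles are $R(\cos\theta,\sin\theta,0)$ and $R(1+\cos\theta',0,\sin\theta')$. Each crosses the disc of the other once, so their linking number is $\pm1$. The squared distance between their points is
\begin{equation}
R^2\left[1+2(1-\cos\theta)(1+\cos\theta')\right]\ge R^2 .
\end{equation}
We thicken the circles into tubes $T,T'$ of radius $\delta<R/2$. The tubes are at least $R-2\delta$ apart.

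Choose a smooth radial profile $\psi\ge0$, supported in the disc of radius $\delta$, with $\int\psi=1$ and $\int\psi^2\le3/(2\pi\delta^2)$. This is possible because a flat profile gives $1/(\pi\delta^2)$. Let $\vec\jmath$ and $\vec\jmath\,'$ be the azimuthal fields in $T$ and $T'$ with this cross-section. They are divergence-free, carry unit flux, and satisfy
\begin{equation}
\int|\vec\jmath\,|^2=\int|\vec\jmath\,'|^2=2\pi R\int\psi^2\le\frac{3R}{\delta^2} .
\end{equation}

For $q,q'\in\mathbb R^2$, set $u=(q_1\vec\jmath,q_2\vec\jmath\,)$ and $u'=(q_1'\vec\jmath\,',q_2'\vec\jmath\,')$. By Stokes' theorem, a vector potential of $\vec\jmath$ has the same circulation $\pm1$ along every field line of $\vec\jmath\,'$. Eq.~\eqref{Omega} then gives $|\Omega(u',u)|=|\det(q,q')|$. By \eqref{comp}, $\|u\|^2\le(3R/\delta^2)\sup_TN_q^2$, and likewise for $u'$. Inserting these facts in \eqref{cluster}, we obtain
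\begin{equation}\label{link}
m\cosh\big(m(R-2\delta)\big)\,|\det(q,q')|\le\frac{3R}{\delta^2}\,\sup_TN_q\,\sup_{T'}N_{q'} .
\end{equation}

As a first application, centre the link at a point $x_0$, take $\delta=R/4$, and take $q,q'$ orthonormal for $\mathcal M(x_0)$. The tubes lie within $2R$ of $x_0$, so \eqref{norms} gives
\begin{equation}\label{local}
mR\cosh\frac{mR}2\le48\,e^{\Delta},\qquad\Delta=\sup_{|y-x_0|\le2R}\varrho(x_0,y).
\end{equation}
Hence \emph{$m=0$ whenever $\Delta/R\to0$ along some sequence of balls with $R\to\infty$}.

\subsection{Derivation of the sharp bound}

The sharp constant comes from placing the link where $\tau$ varies fastest. Define
\begin{equation}
\sigma(R)=\sup_{|x-y|\le R}\varrho(x,y),\qquad v_*=\inf_{R>0}\frac{\sigma(R)}{2R} .
\end{equation}
The function $\sigma$ is non-decreasing and subadditive. If it is infinite for one $R>0$, it is infinite for all, and there is nothing to prove. Otherwise Fekete's lemma gives $\sigma(R)=2v_*R+o(R)$.

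There exist pairs $x_n,x_n'$, at distances $R_n\to\infty$, such that
\begin{equation}\label{pairs}
\varrho(x_n,x_n')\ge2v_*R_n-1 .
\end{equation}
For $v_*=0$, any pairs with $R_n\to\infty$ will do. For $v_*>0$, choose a pair with $R_n\le n$ and $\varrho\ge\sigma(n)-1\ge2v_*n-1$. Then $\sigma(R_n)\to\infty$, which forces $R_n\to\infty$.

We build the link on $x_n,x_n'$, keeping $\delta$ fixed. Take $q,q'$ orthonormal for $\mathcal M(x_n)$, with $q'$ the direction that reaches the lower extreme of \eqref{norms} at $x_n'$. Then
\begin{equation}
|\det(q,q')|=1,\qquad N_q(x_n)=1,\qquad N_{q'}(x_n')=e^{-\varrho(x_n,x_n')/2}.
\end{equation}
Each tube lies within $R_n+\delta$ of its own centre. Eqs.~\eqref{norms}, \eqref{link} and \eqref{pairs} therefore give
\begin{equation}
m\cosh\big(m(R_n-2\delta)\big)\le\frac{3R_n}{\delta^2}\exp\left[\sigma(R_n+\delta)-v_*R_n+\tfrac12\right]=e^{v_*R_n+o(R_n)} .
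\end{equation}
Comparing the exponential rates, we find that every admissible background obeys
\begin{equation}\label{vstar}
m\le v_* .
\end{equation}

It remains to eliminate $C_2$. Define
\begin{equation}
\sigma_\alpha(R)=\sup_{|x-y|\le R}\ln\frac{\alpha(x)}{\alpha(y)},\qquad V_*=\inf_{R>0}\frac{\sigma_\alpha(R)}R .
\end{equation}
Since $2\sigma_\alpha\le\sigma$, we have $V_*\le v_*$, with equality if $C_2$ is constant.

Now let the background be regular, and let $\mu>V_*$. By Fekete's lemma there is a constant $\gamma$ with $\sigma_\alpha(R)\le\mu R+\gamma$ for all $R$. Consider a point on a segment $[x,y]$ of length at most $R$. Comparing one factor of $\alpha$ at that point with each endpoint gives $C_1\le\alpha(x)\alpha(y)e^{\mu R+2\gamma}$. We integrate $|\nabla\tau|\le\Lambda C_1$ along the segment and use \eqref{dist}, which yields
\begin{equation}
2\sinh\frac{\sigma(R)}2\le\Lambda R\,e^{\mu R+2\gamma}.
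\end{equation}
Thus $v_*\le\mu$, and so $v_*=V_*$.

We have proved our main result. \emph{On every admissible regular background, with all terms of \eqref{L2} retained,}
\begin{equation}\label{main}
\boxed{\ m\ \le\ V_*=\inf_{R>0}\ \frac1R\ \sup_{|x-y|\le R}\ \ln\frac{\alpha(x)}{\alpha(y)}\ \le\ \sup|\vec V|\ } .
\end{equation}
The bound involves neither $C_2$, nor the $D_i$, nor $\Lambda$.

\section{Lower bound and existence of the gap}

\subsection{Derivation of the lower bound}\label{s:lower}

Let $\hat n$ be either a constant unit vector or the radial vector $\hat r$, and let $\perp$ denote the components orthogonal to it. Suppose that $\alpha$ is locally Lipschitz and that, for constants $v_0>0$, $\vartheta\ge0$ and $\kappa>0$,
\begin{gather}
\hat n\cdot\vec V\ge v_0,\qquad|C_2|\le\vartheta C_1,\label{hyp}\\
\bar u\cdot Mu\ge\kappa\;\bar u_\perp\cdot M_\tau u_\perp .\label{kappa}
\end{gather}

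The non-degeneracy condition \eqref{kappa} holds in two simple situations.
\begin{itemize}
\item If $\vec E$ and $\vec B$ are parallel to $\hat n$, then $\mathcal L_2$ splits into a transverse part without $D$-terms and a longitudinal part with positive energy. So $\kappa=1$, however large the $D_i$ are.
\item If $\eta=\sup\,(D_1+D_3)(\vec E^2+\vec B^2)/C_1<1$, then $\kappa=1-\eta$. Indeed, $s+ip=(\vec E+i\vec B)\cdot(\vec e+i\vec b)$, so the $D$-terms add at most $\frac12\eta C_1(\vec e^{\,2}+\vec b^{\,2})$ to $\mathcal L_2$. Eq.~\eqref{Leg} then gives $M\ge(1-\eta)M_\tau$.
\end{itemize}

We need a Hardy inequality along the lines of $\hat n$, which we parametrise by length $z$. If $f$ vanishes for large $z$, then on any half-line $(z_0,\infty)$
\begin{equation}
2v_0\int\alpha^2|f|^2\le\int(\alpha^2)'|f|^2=-\alpha^2|f|^2\Big|_{z_0}-2\,{\rm Re}\int\alpha^2\bar ff'\le2\left(\int\alpha^2|f|^2\int\alpha^2|f'|^2\right)^{1/2}.
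\end{equation}
Hence $v_0^2\int\alpha^2|f|^2\le\int\alpha^2|f'|^2$.

Given $u\in\mathcal D$, we replace $\vec a$ by $\vec a+\nabla\chi$, with $\chi=\int_z^\infty\hat n\cdot\vec a\,dz'$. The new potential is transverse and vanishes for large $z$. The integral $\int\bar{\vec a}\cdot\vec d$ is unchanged, because $\vec d$ is divergence-free and compactly supported. In the radial case $\chi$ is bounded and $\nabla\chi=O(1/r)$, so the origin contributes nothing.

For constant $\hat n$ we now have $\vec b_\perp=\hat n\times\partial_z\vec a$, and we take $f=\vec a$. For $\hat n=\hat r$ we have $r\vec b_\perp=\hat r\times\partial_r(r\vec a)$, and we take $f=r\vec a$. In both cases the Hardy inequality gives $v_0\|\alpha\vec a\|_2\le\|\alpha\vec b_\perp\|_2$, where $\|\cdot\|_2$ is the norm of $L^2(\mathbb R^3)$.

Put $X=\|\alpha\vec b_\perp\|_2$ and $Y=\|(\vec d_\perp-C_2\vec b_\perp)/\alpha\|_2$. Then $\|\vec d_\perp/\alpha\|_2\le Y+\vartheta X$, and
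\begin{equation}
|\Omega(u,u)|\le\frac{2X(Y+\vartheta X)}{v_0}\le\frac{\sqrt{1+\vartheta^2}+\vartheta}{v_0}\,(X^2+Y^2).
\end{equation}
By \eqref{kappa}, $\|u\|^2\ge\kappa(X^2+Y^2)$. Formula \eqref{var} now shows that, \emph{under \eqref{hyp} and \eqref{kappa},}
\begin{equation}\label{lower}
\boxed{\ m\ \ge\ \kappa\,v_0\left(\sqrt{1+\vartheta^2}-\vartheta\right)\ } .
\end{equation}
The derivation did not use that $\tau$ is the actual coupling. Any function into the upper half-plane that satisfies the same hypotheses may replace it.

For constant $\vec V$ and constant $C_2$, the two bounds give
\begin{equation}\label{error}
(1-\eta)\,|\vec V|\le m\le|\vec V| .
\end{equation}
The value found in \cite{DHPST} is the case $\eta=0$.

\subsection{Born--Infeld backgrounds}

The Born--Infeld Lagrangian is $\mathcal L=1-\sqrt{1-2\mathcal F-\mathcal G^2}$. At $\mathcal G=0$ its coefficients are
\begin{equation}
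C_1=(1-2\mathcal F)^{-1/2},\qquad C_2=D_2=0,\qquad D_1=C_1^3,\qquad D_3=C_1 .
\end{equation}
Along a purely electric field, $\nu$ has the eigenvalue $1/C_1$. Along a purely magnetic field it has the eigenvalue $C_1^3$. Both kinds of background are therefore admissible.

Fix $v>0$, and take first
\begin{equation}\label{radial}
\vec E=\sqrt{1-e^{-4vr}}\;\hat r,\qquad\vec B=0 .
\end{equation}
Then $C_1=e^{2vr}$ and $\vec V=v\hat r$. Eq.~\eqref{lower} applies with $\kappa=1$, $\vartheta=0$ and $v_0=v$. Together with \eqref{main} it gives $m=v$ exactly. \emph{The bound \eqref{main} is thus attained in a causal theory with a Maxwell limit.}

For the next examples we need \eqref{var} on \emph{layered} backgrounds, which depend only on $z$. Let $\vec a(z)$ and $\vec d(z)$ be smooth, compactly supported and orthogonal to $\hat z$, with $\int\vec d\,dz=0$. Then $\vec d=\hat z\times\partial_z\vec c$ for a compactly supported $\vec c(z)$. Multiply $\vec a$ and $\vec c$ by a cut-off of width $L$ in the two other directions. Derivatives of the cut-off give relative corrections $O(1/L)$, so the limit $L\to\infty$ yields
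\begin{equation}\label{var1}
m\le\frac{\int\bar u\cdot Mu\,dz}{\left|2\,{\rm Im}\int\bar{\vec a}\cdot\vec d\,dz\right|},\qquad u=(\vec d,\ \hat z\times\partial_z\vec a).
\end{equation}

Consider now the Born--Infeld background
\begin{equation}
(\vec E,\vec B)=\begin{cases}\left(\sqrt{1-e^{-4vz}}\;\hat z,\ 0\right),&z\ge0,\\[2pt] \left(0,\ \sqrt{e^{-4vz}-1}\;\hat x\right),&z\le0 .\end{cases}
\end{equation}
It has $C_1=e^{2vz}$ and $C_2=0$ everywhere. So $\vec V=v\hat z$ is exactly constant, and the truncated action predicts $m=v$.

For $z<0$, however, the full action has $\xi=0$, $\varepsilon_{xx}=C_1(1+\vec B^2)=1/C_1$ and $\nu_{yy}=C_1$. Take $\vec a=f\hat x$ and $\vec d=if\hat x$, where $f\ne0$ is real, supported in $z<0$, and has zero integral. Then \eqref{var1} reads
\begin{equation}
m\le\frac{\int e^{2vz}(f^2+f'^2)\,dz}{2\int f^2dz} .
\end{equation}
Translating $f$ towards $z=-\infty$, we find
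\begin{equation}\label{BIzero}
m=0 .
\end{equation}
\emph{The $D$-terms of Born--Infeld theory can therefore remove the gap entirely.}

\subsection{Dual term and dispersion relations}

Any smooth profiles $C_1(z)>0$ and $C_2(z)$ with $C_1'>0$ arise from an admissible background. To see this, choose a smooth $\mathcal F(z)>0$ with $\mathcal F'/\mathcal F>2C_2'^2/(C_1C_1')$. Set $\vec E=\sqrt{2\mathcal F}\,\hat z$ and $\vec B=0$. Since $\mathcal F$ is increasing, we may regard $C_1$ and $C_2$ as functions of it, and take
\begin{equation}
\mathcal L=\int C_1\,d\mathcal F+C_2\,\mathcal G+\frac{(dC_2/d\mathcal F)^2}{2\,dC_1/d\mathcal F}\,\mathcal G^2 .
\end{equation}
On the background, $D_1>0$, $D_1D_3=D_2^2$, and $\nu_{zz}=C_1-2\mathcal FC_2'^2/(C_1'\mathcal F')>0$. So \eqref{adm} holds, and \eqref{kappa} holds with $\kappa=1$. We make no claim about these Lagrangians away from the background.

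We apply this to $C_1=e^{2vz}$ and $C_2=\vartheta e^{2\tilde vz}$, with $v,\vartheta>0$. In \cite{DHPST} the dual term is parametrised by $C_2=\beta^2$, and our choice corresponds to a constant $\nabla\ln\beta$ along $\vec V$. Write $\hat x_\pm=(\hat x\pm i\hat y)/\sqrt2$, so that $\hat z\times\hat x_\pm=\mp i\hat x_\pm$. There are three cases.

If $\tilde v=0$, the constant $C_2$ can be subtracted, and the two bounds give $m=v$.

If $\tilde v=v$, consider the wave $\vec a=f(z)e^{-i\omega t}\hat x_\pm$. It has $s=p=0$, and its equation of motion is
\begin{equation}
(C_1f')'+\omega^2C_1f\pm\omega C_2'f=0 .
\end{equation}
This is solved by $f=e^{(ik-v)z}$, with
\begin{equation}\label{disp}
\omega=\sqrt{k^2+(1+\vartheta^2)v^2}\mp\vartheta v .
\end{equation}
These waves have constant energy density. If we cut one off at radius $L$, then \eqref{comm} gives $\|(A-\omega)u\|=O(1/L)\|u\|$. The frequencies \eqref{disp} therefore belong to the spectrum, and the lowest of them equals the bound \eqref{lower}.

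The frequencies \eqref{disp} agree with the poles of \cite{DDP}, up to the normalisation of $\vec W$. Moreover, $\nabla\times(C_1\vec W)=0$ forces constant vectors $\vec V\neq0$ and $\vec W$ to be parallel. Up to the sign of $C_2$ and an additive constant, this is therefore the only profile on which both are constant and non-zero.

If $\tilde v\ne0,v$, we use \eqref{var1} with $\vec a=f\hat x_+$ and $\vec d=C_2\vec b=-iC_2f'\hat x_+$. Here $f\neq0$ is real and satisfies the single linear condition $\int C_2f'dz=0$. With \eqref{comp}, this gives
\begin{equation}
m\le\frac{\int C_1f'^2\,dz}{\left|\int C_2'f^2\,dz\right|} .
\end{equation}
Translating $f$ by $Z$ preserves the condition and multiplies the quotient by $e^{2(v-\tilde v)Z}$, which can be made arbitrarily small.

Collecting the three cases, the exact mass is
\begin{equation}\label{three}
m=\begin{cases}v,&\tilde v=0,\\ v\left(\sqrt{1+\vartheta^2}-\vartheta\right),&\tilde v=v,\\ 0,&\text{otherwise.}\end{cases}
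\end{equation}
\emph{The dependence of \eqref{lower} on $\vartheta$ is thus optimal, and the dual term can also remove the gap.}

\subsection{Criterion for layered backgrounds}

On a regular layered background, define the slowest large-scale rate of the coupling,
\begin{equation}
v_-=\liminf_{|z-z'|\to\infty}\frac{\varrho(z,z')}{2|z-z'|}\le V_* .
\end{equation}
Since $\varrho\le\Lambda|z-z'|$, the condition $v_->0$ says that $z\mapsto\tau(z)$ is a \emph{quasi-geodesic}: it preserves distances up to fixed multiplicative and additive constants.

We first show that $m\le v_-$. Assume $m>0$ and fix $0<\mu<m$. Place the link with both centres at height $z$ and with the circle of $T$ horizontal. Given $q'$, choose $q$ orthogonal to it for $\mathcal M(z)$. We have $\sup_TN_q\le e^{\Lambda\delta/2}N_q(z)$, so \eqref{link} becomes
\begin{equation}
\max_{|z'-z|\le R+\delta}N_{q'}(z')\ge\frac{\delta^2e^{-\Lambda\delta/2}}{3R}\,m\cosh\big(m(R-2\delta)\big)\,N_{q'}(z).
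\end{equation}
For a sufficiently large $L=R+\delta$, it follows that
\begin{equation}\label{growth}
\max_{|z'-z|\le L}N_q(z')\ge e^{\mu L}N_q(z)\qquad\text{for all }q\text{ and }z .
\end{equation}

Take an interval $[z_-,z_+]$ with midpoint $z_0$ and half-length $l$. Iterating \eqref{growth} $\lfloor l/L\rfloor$ times shows that the maximum of $N_q$ on the interval is at least $e^{\mu(l-L)}N_q(z_0)$. By \eqref{growth} again, this maximum is reached within $L$ of an endpoint. Hence, for every $q$,
\begin{equation}\label{ends}
\max\{N_q(z_-),N_q(z_+)\}\ge G\,N_q(z_0),\qquad G=e^{\mu l-\mu L-\Lambda L/2}.
\end{equation}

Let $l$ be large enough that $G>1$. By \eqref{norms}, some $q$ has $N_q(z_+)\le N_q(z_0)$. For this $q$, eq.~\eqref{ends} forces $N_q(z_-)\ge GN_q(z_0)$, so $\varrho(z_-,z_0)\ge2\ln G$. By \eqref{norms} there is then a $\tilde q$ with $N_{\tilde q}(z_-)\le N_{\tilde q}(z_0)/G$. For it, \eqref{ends} forces $N_{\tilde q}(z_+)\ge GN_{\tilde q}(z_0)$. Therefore
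\begin{equation}
\varrho(z_-,z_+)\ge4\ln G=2\mu\,|z_+-z_-|-4\mu L-2\Lambda L .
\end{equation}
This gives $v_-\ge\mu$, and hence $m\le v_-$.

Conversely, suppose that $v_->0$ and that \eqref{kappa} holds with $\hat n=\hat z$. The Morse lemma states that a bi-infinite quasi-geodesic of the hyperbolic plane stays within a bounded distance of a geodesic \cite{BH}. A constant $SL(2,\mathbb R)$ redefinition, which preserves \eqref{kappa}, takes this geodesic to the imaginary axis.

The point of that axis nearest to $\tau(z)$ is $ie^{2\phi(z)}$, where $e^{2\phi}=|\tau|$. The quantity $2|\phi(z)-\phi(z')|$ then differs from $\varrho(z,z')$ by a bounded amount. So there is a length $L$ with $|\phi(z+L)-\phi(z)|\ge1$ for all $z$. By continuity, this difference has a fixed sign. The average
\begin{equation}
\phi_L(z)=\frac1L\int_z^{z+L}\phi(z')\,dz'
\end{equation}
is therefore monotonic, with $|\phi_L'|\ge1/L$, and it differs from $\phi$ by a bounded amount.

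It follows that $\tilde\tau=ie^{2\phi_L}$ stays within some hyperbolic distance $\gamma$ of $\tau$, and \eqref{norms} gives $M_\tau\ge e^{-\gamma}M_{\tilde\tau}$. We apply section~\ref{s:lower} to $\tilde\tau$, with $\hat n=\pm\hat z$, and obtain $m\ge\kappa e^{-\gamma}/L>0$.

In summary, \emph{every admissible regular layered background has $m\le v_-$. If \eqref{kappa} also holds with $\hat n=\hat z$, then}
\begin{equation}\label{criterion}
\boxed{\ m>0\quad\Longleftrightarrow\quad z\mapsto\tau(z)\ \text{is a quasi-geodesic of the hyperbolic plane}\ } .
\end{equation}

\section{Discussion}

The gap of GNLED is a global property of the background, and the local value of $|\vec V|$ does not determine it. For example, the Born--Infeld field $\vec E=\sqrt{1-e^{-4v|z|}}\,\hat z$ has $|\vec V|=v$ almost everywhere, as does \eqref{radial}. But it has $\tau(z)=\tau(-z)$, so $v_-=0$ and it is gapless, whereas \eqref{radial} has $m=v$.

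Our results also show when the robustness expected in \cite{DHPST} holds. On a layered background with constant $\vec V\ne0$, the curve $\tau(z)$ is a quasi-geodesic as soon as $\vec W$ is bounded. The gap then survives whenever \eqref{kappa} holds. Neither condition can be dropped: the example \eqref{BIzero} violates only \eqref{kappa}, and the last case of \eqref{three} violates only the bound on $\vec W$.

For phenomenology, the relevant statement is \eqref{local}. There is no gap if $C_1$, $1/C_1$ and $C_2$ are bounded, or grow at most as powers of the distance. This covers all fields that decay at infinity in a theory with a Maxwell limit. A single ball of radius $2R$ with $\Delta\le1$ already implies $m<8/R$, whatever happens outside it. A finite region with non-zero $\vec V$ may still disperse the waves that cross it, but it cannot by itself give the photon a rest frequency.

The analysis is classical, quadratic in the photon, and restricted to static backgrounds with positive photon energy. It does not cover time-dependent couplings. For backgrounds that are not layered we have a necessary condition and a sufficient condition for a gap, and finding one that is both remains open.

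\section{Conclusions}

We have studied the photon gap of the complete quadratic GNLED action on general static backgrounds. On every admissible regular background it obeys $m\le V_*\le\sup|\vec V|$, and equality is reached in Born--Infeld theory. The value $|\vec V|$ obtained earlier from the truncated action is therefore the largest that a causal completion can give on such backgrounds. It is accurate to the extent given by \eqref{error}, while outside that regime the omitted terms can reduce the gap to zero. On regular layered backgrounds with a non-degenerate transverse energy, the photon is gapped exactly when the complex coupling follows a quasi-geodesic.

\end{document}
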